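\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\betat}{\widetilde{\beta}}
\newcommand{\del}{\partial}

\title{Symplectic forms of unbounded complexity on a product of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donaldson proved that a large multiple of an integral symplectic class is dual to a symplectic surface. We show that the multiple cannot be bounded in terms of the 4-manifold, or even of the deformation class of the form. On any product of two surfaces of genus at least two, and for any $N$, we construct an integral symplectic form $\omega$, homotopic to the product form, such that none of $[\omega],2[\omega],\dots,N[\omega]$ is dual to a symplectic surface. For large $N$, these classes lie outside the symplectic cone of every trisection of minimal genus. This answers a question of Lambert-Cole in the negative.
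\end{abstract}

\maketitle

\section{Introduction}

The known topological descriptions of a closed symplectic 4-manifold $(X,\omega)$ are asymptotic. If $[\omega]$ is integral and $k$ is large, then $k[\omega]$ is dual to a symplectic surface \cite{Donaldson}. This surface can be taken to be the fiber of a Lefschetz pencil \cite{Donaldson-pencils}, or the preimage of a line under a branched covering of $\mathbb{CP}^2$ \cite{Auroux}. The proofs bound $k$ by the geometry of an auxiliary metric, and one would like a topological bound instead.

\begin{definition}
The {\it Donaldson degree} of an integral symplectic form $\omega$ is the least $k \geq 1$ such that $k[\omega]$ is Poincar\'e dual to a closed, embedded, possibly disconnected symplectic surface.
\end{definition}

\begin{question}
\label{q:degree}
Is the Donaldson degree bounded as $\omega$ ranges over the integral symplectic forms on a fixed 4-manifold?
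\end{question}

The same issue arises for trisections. In this paper we settle both versions with one family of examples.

\subsection{Symplectic classes and trisections}

A $(g;k_1,k_2,k_3)$-{\it trisection} $\cT$ divides $X$ into sectors $Z_{\lambda} \cong \natural^{k_{\lambda}} S^1 \times B^3$, indexed by $\lambda \in \ZZ/3$. They meet in pairs along 3-dimensional handlebodies $H_{\lambda} = Z_{\lambda} \cap Z_{\lambda+1}$, whose common boundary $\Sigma$ has genus $g$ \cite{GK}. Lambert-Cole \cite{LC} builds symplectic forms on $X$ out of {\it symplectic 1-cocycles}. These are triples of closed, nowhere zero 1-forms on the $H_{\lambda}$ subject to compatibility conditions along $\Sigma$, and the construction succeeds when three associated contact structures are tight. The classes of the resulting forms make up the {\it symplectic cone of $(X,\cT)$}.

Each rational symplectic class lies in the cone of some trisection \cite{LMS,LC,LC24}. That trisection comes from a branched covering of high degree, so its genus is not controlled.

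\begin{question}[{\cite[Section 1.6]{LC}}]
\label{q:cone}
Does the symplectic cone of a trisection of $X$ always contain every symplectic class of $X$?
\end{question}

\subsection{Main theorems}

From now on $X = C_1 \times C_2$, where $C_i$ is a closed, oriented surface of genus $g_i \geq 2$. We identify $H_2(X)$ with $H^2(X)$. Let $F_i$ be the class of a fiber of the projection to $C_i$. Thus $F_i \cdot [S]$ is the degree of a surface $S$ over $C_i$, and the product form has canonical class
\[K = (2g_1 - 2)F_1 + (2g_2 - 2)F_2.\]
Two symplectic forms are {\it homotopic} if a path of symplectic forms joins them.

\begin{theorem}
\label{thrm:forms}
For every $\epsilon > 0$ there is a symplectic form on $X$, homotopic to the product form, whose class $a$ is integral and satisfies
\[0 < a^2 < -\epsilon \, a \cdot F_1.\]
\end{theorem}

In words, one factor has negative area, and the volume is negligible by comparison. We will show that such a class is hard to realize by either of the constructions above.

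\begin{theorem}
\label{thrm:degree}
The form of Theorem \ref{thrm:forms} has Donaldson degree greater than $2/\epsilon$. Hence the Donaldson degree is unbounded within the homotopy class of the product form on $X$.
\end{theorem}

In particular, there is no bound on the first $k$ for which $k[\omega]$ is the fiber class of a symplectic Lefschetz pencil on $X$.

\begin{theorem}
\label{thrm:cone}
If $\epsilon$ is small enough in terms of $g_1$ and $g_2$, then the class of Theorem \ref{thrm:forms} lies outside the symplectic cone of every minimal genus trisection of $X$.
\end{theorem}

So Questions \ref{q:degree} and \ref{q:cone} both have negative answers. For the second, it does not help to take the union of the cones of all trisections of minimal genus.

\subsection{Earlier work}

The problem of representing a given class by a symplectic surface is surveyed by Li \cite{Li-surfaces}, and Hamilton \cite{Hamilton} found classes of positive area with no such representative. When $b_2^+ = 1$, Seiberg--Witten theory produces symplectic surfaces under numerical hypotheses \cite{LiLiu}. Our obstruction to surfaces is Kneser's classical degree inequality \cite{Kneser}. The work lies in finding {\it symplectic} classes that violate it.

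The starting form comes from the real part of a holomorphic 2-form, a device used by Dr\u{a}ghici \cite{Draghici} to study symplectic cones. We then enlarge it along a closed positive current, using Sullivan's duality \cite{Sullivan}. This requires positivity of intersections for currents. On K\"ahler surfaces that positivity rests on Siu's decomposition \cite{Siu} and underlies the Nakai--Moishezon criterion of Buchdahl and Lamari \cite{Buchdahl,Lamari}. Section \ref{sec:currents} proves the almost K\"ahler version we need, by an argument suggested by the density currents of Dinh and Sibony \cite{DS}. The recent preprint \cite{OpenAI} on Donaldson's tamed-to-compatible question describes the compatible cone by intersection positivity. We do not use it, but Section \ref{sec:currents} may overlap with it, and we claim no priority for that section.

The trisection genus of $X$ was computed by Williams \cite{Williams}. Ogawa \cite{Ogawa} showed that Williams's minimal trisection is a Weinstein trisection for a product form.

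\subsection{What remains open?}

The hardest question raised in \cite{LC} is whether cohomologous symplectic forms on a closed 4-manifold must be diffeomorphic. We do not answer it. Nor do we show that the Weinstein trisection genus of \cite{LMS} can exceed the smooth trisection genus, since a Weinstein trisection need not come with a symplectic 1-cocycle. Finally, we use minimality of the genus to count disk leaves in Lemma \ref{lemma:disks}, which leaves the following undecided.

\begin{question}
Is there a single trisection of $C_1 \times C_2$, necessarily not of minimal genus, whose cone contains every symplectic class?
\end{question}

\section{Inspiration}

Two elementary facts point toward the examples. A symplectic surface of negative degree over $C_1$ must have large self-intersection, and yet a symplectic {\it class} can have negative degree over $C_1$.

\subsection{Surfaces of negative degree}

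Fix a hyperbolic metric on $C_2$. Let $R$ be a compact, oriented surface with a map to $X$. Project to $C_2$, and homotope the map until each boundary circle goes to a closed geodesic or a point. Let $e(R)$ be the signed area of the result, divided by $2\pi$. This is independent of the homotopy, since spheres and tori map to $C_2$ with degree zero. Write $\chi_-(R)$ for the sum of $\max(0,-\chi)$ over the components of $R$. We use three standard properties.
\begin{enumerate}
\item[(E1)] The number $e$ is additive under gluing along boundary circles. If $R$ is closed, then $e(R) = (2g_2-2)\,F_2 \cdot [R]$.
\item[(E2)] If the map factors through a disk or an annulus, then $e(R) = 0$.
\item[(E3)] $|e(R)| \leq \chi_-(R)$.
\end{enumerate}
Property (E3) is the inequality of Kneser and Milnor--Wood. One cuts $R$ into pairs of pants and straightens each into at most two ideal triangles; see \cite{Thurston,Goldman}.

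\begin{lemma}
\label{lemma:kneser}
Let $\omega$ be a symplectic form on $X$ with canonical class $K$. Every closed, embedded symplectic surface $S$ satisfies
\[[S]^2 \geq -(2g_1-2)\, F_1 \cdot [S].\]
\end{lemma}

\begin{proof}
No component of $S$ is a sphere, because $\pi_2(X) = 0$. The adjunction formula and (E3) give
\[[S]^2 + K \cdot [S] = -\chi(S) \geq (2g_2-2)\,F_2 \cdot [S].\]
Now substitute the formula for $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:degree}]
If $[S] = ka$, the lemma gives $k a^2 \geq -2\, a \cdot F_1 > 2a^2/\epsilon$.
\end{proof}

\subsection{Forms of negative degree}

Choose complex structures on $C_1$ and $C_2$ whose Jacobians have no common isogeny factor, as is the case for a very general pair. The class of every complex curve in $X$ is then a nonnegative combination of $F_1$ and $F_2$, so its square is nonnegative. Let $J_0$ be the product complex structure and $\omega_0$ a product K\"ahler form.

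\begin{lemma}
\label{lemma:start}
There is a path $\{\omega_t\}_{t \in [0,1]}$ of symplectic forms, starting at $\omega_0$, with $[\omega_1] \cdot F_1 = -1$.
\end{lemma}

\begin{proof}
The canonical bundle of $X$ is ample and has no base points. By Bertini's theorem, some holomorphic 2-form $\Omega$ vanishes transversely along a smooth, connected curve $D$. Take a combination $b_0$ of the area forms of the factors with $[b_0] \cdot F_1 = -1$ and $[b_0] \cdot K > 0$. Since $\int_D b_0 > 0$, there is a function $\phi$ on $X$ such that $b_0 + i \del \overline{\del} \phi$ restricts to an area form on $D$. At points of $D$, the form $i \del \overline{\del} |\Omega|^2$ is semipositive with kernel $TD$. For large $C$, the $(1,1)$-form
\[b = b_0 + i \del \overline{\del}(\phi + C|\Omega|^2)\]
is therefore positive on a neighborhood $U$ of $D$.

Let $b_u = (1-u)\omega_0 + u b$ for $0 < u \leq 1$. By type,
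\[(b_u + s \operatorname{Re} \Omega)^2 = b_u^2 + \tfrac{1}{2}s^2\, \Omega \wedge \overline{\Omega}.\]
This is positive on $U$ for every $s$. For a sufficiently large $s = s_0$ it is positive off $U$ as well, uniformly in $u$. Likewise $\omega_0 + s \operatorname{Re}\Omega$ is symplectic for all $s$. To obtain the path, first increase $s$ from $0$ to $s_0$ and then increase $u$ to $1$. The final area of a fiber is $-1$, since $\Omega$ vanishes on complex curves.
\end{proof}

The volume of $\omega_1$ is large. We would like to inflate it along a symplectic surface of square zero and negative degree, so that the degree and the volume both grow linearly. Lemma \ref{lemma:kneser} says that no such surface exists. However, a closed positive {\it current} with these properties does exist, and it serves the same purpose.

\section{Positive currents}
\label{sec:currents}

In this section, $X$ may be any closed symplectic 4-manifold, with a compatible almost complex structure $J$ and the associated metric.

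\subsection{Two dual cones}

We identify a complex line in $T_xX$ with its unit bivector $\xi = v \wedge Jv$. A {\it positive current} is a functional on 2-forms
\[T(\vartheta) = \int \vartheta(\xi)\, dV(x,\xi),\]
where $V$ is a finite measure on the bundle of complex lines. Let $\mu$ denote the projection of $V$ to $X$. The current is {\it closed} if it vanishes on exact forms, and it then has a class $[T] \in H^2(X;\RR)$.

Let $\cP_J$ be the set of classes of closed positive currents. Since $T(\omega) = \mu(X)$, it is a closed convex cone with compact base. Let $\cK_J$ be the open convex cone of classes of symplectic forms that tame $J$. Sullivan's theorem \cite{Sullivan} states that
\begin{equation}
\label{eq:sullivan}
\cK_J = \{a : a \cdot p > 0 \text{ for all nonzero } p \in \cP_J\}.
\end{equation}
Dually, $\cP_J$ consists of the classes that pair nonnegatively with all of $\cK_J$.

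\begin{proposition}
\label{prop:positive}
Suppose that every closed, irreducible $J$-holomorphic curve has nonnegative square. Then $p \cdot p' \geq 0$ for all $p,p' \in \cP_J$. Consequently $\cP_J + \cK_J \subset \cK_J$.
\end{proposition}

The proof follows three lemmas.

\subsection{Densities}

Suppose that $T$ is closed. For any vector field $Y$ and complex line $\xi$ we have $\operatorname{div}_{\xi} Y = (\mathcal{L}_Y\omega)(\xi)$, because area dominates $\omega$ with equality on complex lines. Hence
\begin{equation}
\label{eq:stationary}
\int \operatorname{div}_{\xi} Y \, dV = T(d \iota_Y \omega) = 0.
\end{equation}
That is, $V$ is a stationary varifold. The monotonicity formula \cite[Sections 17 and 40]{Simon} gives, uniformly in $x$ and for small $r$,
\begin{equation}
\label{eq:monotone}
\mu(B_r(x)) \leq C r^2, \qquad \int_{B_r(x) \setminus \{x\}} \frac{|\nabla^{\perp} \rho|^2}{\rho^2} \, dV \leq C.
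\end{equation}
Here $\rho$ is the distance from $x$, and $\perp$ is the component normal to the line over which we integrate. It also shows that the {\it density}
\[\theta(x) = \lim_{r \to 0} \frac{\mu(B_r(x))}{\pi r^2}\]
exists everywhere and is a bounded Borel function.

Let $T'$ be a second closed positive current, with data $V',\mu',\theta'$. For lines $\xi$ at $x$ and $\eta$ at a nearby point $y$, let $\bar\eta$ be the parallel transport of $\eta$ to $x$, and put $\alpha = |\xi - \bar\eta|$. Constants may depend on $T$ and $T'$ but not on $r$.

\begin{lemma}
\label{lemma:thom}
We have $[T] \cdot [T'] \geq -C \int \theta' \, d\mu$. Moreover, for small $r$,
\[\iint_{r/3 \leq d(x,y) \leq 2r/3} \alpha^2 \, dV \, dV' \leq C r^4.\]
\end{lemma}

\begin{proof}
Identify a neighborhood of the diagonal in $X \times X$ with a disk bundle in $TX$ by $v = \exp_x^{-1}(y)$. Let $\psi$ be Chern's angular form for the Levi-Civita connection \cite{Chern}. With $u = v/|v|$, it is a linear combination of a term cubic in $\nabla u$ and a term linear in $\nabla u$ and in the curvature. The first term restricts to the normalized volume form on each sphere, and $-d\psi$ is the Euler form.

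Choose a nondecreasing function $\sigma$ that equals $-1$ near $0$, vanishes on $[1,\infty)$, and has positive derivative on $[1/3,2/3]$. Then $\Phi_r = d(\sigma(|v|/r)\psi)$ is a Thom form of the diagonal, so
\[[T] \cdot [T'] = \iint \Phi_r(\xi,\eta) \, dV \, dV'.\]
The form $\Phi_r$ is supported where $|v| \leq r$. Up to an error $O(r^{-2})$, it is $r^{-4} f(|v|/r)$ times the vertical volume form, where $f \geq 0$ is bounded and is positive on $[1/3,2/3]$. The vertical part of a tangent vector $(w,w')$ to $X \times X$ is $\bar{w}' - w + O(r^2)$. Therefore
\[\Phi_r(\xi,\eta) = r^{-4} f(|v|/r) \ast(\xi \wedge \bar\eta) + O(r^{-2}).\]

The self-dual and anti-self-dual parts of a unit simple bivector have equal length. It follows that
\[\ast(\xi \wedge \bar\eta) = \tfrac{1}{2}|\xi - \bar\eta|^2 - |\xi^+ - \bar\eta^+|^2.\]
The self-dual part of every complex line is dual to $\omega/2$, so $|\xi^+ - \bar\eta^+| \leq Cr$. We conclude that
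\[[T] \cdot [T'] \geq \frac{1}{2r^{4}} \iint f(|v|/r)\, \alpha^2 \, dV \, dV' - \frac{C}{r^2} \int \mu'(B_r(x)) \, d\mu(x).\]
The last term is bounded by \eqref{eq:monotone}, which proves the second claim. For the first, discard the nonnegative term and let $r \to 0$.
\end{proof}

\begin{lemma}
\label{lemma:closed}
The current $\theta' T$ is closed.
\end{lemma}

\begin{proof}
Let $\kappa$ be a smooth nonincreasing function that equals $1$ on $[0,1/3]$ and $0$ on $[2/3,\infty)$. The smooth functions
\[\theta'_r(x) = r^{-2} \int \kappa(d(x,y)/r) \, d\mu'(y)\]
are uniformly bounded and converge pointwise to a fixed positive multiple of $\theta'$. For every 1-form $\gamma$ we have $T(\theta'_r \, d\gamma) = -T(d\theta'_r \wedge \gamma)$. It thus suffices to show that $\int \big| d\theta'_r|_{\xi} \big| \, dV \to 0$.

Fix $(x,\xi)$ and a unit vector $w \in \xi$. Extend $w$ by parallel transport along geodesics from $x$, so that $|\nabla w| \leq C\rho$. The first variation of distance gives
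\[d\theta'_r(w) = -r^{-3} \int \kappa'(\rho/r) \langle \nabla \rho, w \rangle \, dV'.\]
Apply \eqref{eq:stationary} to $V'$ and the field $\kappa(\rho/r) w$. It shows that the components tangent to $\eta$ contribute only $O(r)$ to this expression. The normal component of $w$ has length at most $\alpha$. Hence
\[|d\theta'_r(w)| \leq C r^{-3} \int_{r/3 \leq \rho \leq 2r/3} \alpha \, |\nabla^{\perp} \rho| \, dV' + Cr.\]
Integrate against $V$, and use the Cauchy--Schwarz inequality and Lemma \ref{lemma:thom}:
\[\int \big| d\theta'_r|_{\xi} \big| \, dV \leq C \left( \int \int_{B_r(x) \setminus \{x\}} \frac{|\nabla^{\perp}\rho|^2}{\rho^2} \, dV' \, d\mu(x) \right)^{1/2} + Cr.\]
By \eqref{eq:monotone}, the inner integral is uniformly bounded and tends to zero for each $x$. Dominated convergence completes the proof.
\end{proof}

\subsection{Splitting off the curves}

We need two results from geometric measure theory. First, a stationary varifold whose density is positive almost everywhere is rectifiable \cite{Allard}, \cite[Section 42]{Simon}. Second, an integral 2-cycle in a closed almost K\"ahler manifold whose oriented tangent planes are complex lines is a finite sum of closed $J$-holomorphic curves \cite{Chang,DLSS,RT}.

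\begin{lemma}
\label{lemma:siu}
Every closed positive current can be written as $T = T_0 + \sum_i \theta_i [D_i]$. Here the $D_i$ are closed irreducible $J$-holomorphic curves, the $\theta_i$ are positive constants, and the sum converges in mass. The current $T_0$ is closed and positive, and $[T_0] \cdot p \geq 0$ for all $p \in \cP_J$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:closed} and induction, $\theta^k T$ is closed for all $k \geq 0$. Fix a 1-form $\gamma$ and push the signed measure $d\gamma(\xi)\, V$ forward by $\theta$. The result is a compactly supported measure on $\RR$ whose moments all vanish, so it is zero. Thus $h(\theta) T$ is closed for every bounded Borel function $h$.

Let $c > 0$. The restriction of $V$ to $\{\theta \geq c\}$ defines a closed current, so it is stationary. Its density is almost everywhere equal to $\theta$, so it is rectifiable with multiplicity $\theta$. Therefore $\theta^{-1} 1_{\{\theta \geq c\}} T$ is an integral cycle with complex tangent planes, and hence a finite sum of curves. Since $1_{\{\theta \geq c\}}T$ is closed as well, $\theta$ is almost everywhere constant on each irreducible curve. Letting $c \to 0$ gives the decomposition, with $T_0 = 1_{\{\theta = 0\}}T$.

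Now let $T'$ be any closed positive current. By the standard density estimates \cite[Section 3]{Simon}, the set $\{\theta' > 0\}$ has $\sigma$-finite $\cH^2$-measure, and the restriction of $\mu$ to $\{\theta = 0\}$ vanishes on every such set. Lemma \ref{lemma:thom}, applied to $T_0$ and $T'$, gives $[T_0] \cdot [T'] \geq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Decompose representatives of $p$ and $p'$ by Lemma \ref{lemma:siu}. Each term of $p \cdot p'$ that involves $T_0$ or $T'_0$ is nonnegative. The remaining terms are intersection numbers of irreducible curves. These are nonnegative by positivity of intersections if the curves are distinct, and by hypothesis if they coincide. The last statement follows from \eqref{eq:sullivan}.
\end{proof}

\section{Constructing the forms}

We return to $X = C_1 \times C_2$. Call a nonzero class $n$ {\it null} if $n^2 = 0$.

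\subsection{A path of almost complex structures}

Let $\{\omega_t\}$ be the path of Lemma \ref{lemma:start}. Choose a smooth path $\{J_t\}$ of $\omega_t$-compatible almost complex structures that starts at $J_0$ and is generic for $t > 0$. Write $\cP_t$ and $\cK_t$ for the two cones of $J_t$.

\begin{lemma}
Proposition \ref{prop:positive} applies to $J_t$ for every $t \in [0,1]$.
\end{lemma}

\begin{proof}
For $t = 0$ this holds by the choice of $J_0$. For $t > 0$, consider a simple $J_t$-holomorphic curve of genus $\ell$ in a class $A$. Its index is $2\ell - 2 - 2K \cdot A$. In a generic path the index is at least $-1$ \cite[Chapter 2]{Wendl}, and it is even, so $K \cdot A \leq \ell - 1$. The adjunction inequality $A^2 + K \cdot A \geq 2\ell - 2$ then gives $A^2 \geq \ell - 1$. Finally $\ell \geq 1$, because $\pi_2(X) = 0$.
\end{proof}

\subsection{Null currents}

\begin{lemma}
\label{lemma:null}
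Let $a \in \cK_t$ and $z \in H^2(X;\RR)$. If $(a + s z)^2 \leq 0$ for some $s > 0$, then $\cP_t$ contains a null class $n$ with $z \cdot n < 0$.
\end{lemma}

\begin{proof}
Since $a^2 > 0$, we can decrease $s$ until $(a + sz)^2 = 0$. The signature of $X$ is zero, so $a + sz$ lies in a subspace $I$ with $I = I^{\perp}$.

Suppose that $I \cap \cP_t = \{0\}$. Separating $I$ from the compact base of $\cP_t$ gives a class that vanishes on $I$ and is positive on $\cP_t \setminus \{0\}$. It lies in $I^{\perp} = I$, so its square is zero. By \eqref{eq:sullivan} it is also symplectic, which is impossible.

Hence $I \cap \cP_t$ contains some $n \neq 0$. It is null, and $s\, z \cdot n = -a \cdot n < 0$.
\end{proof}

Taking $z = -a$ shows that every $\cP_t$ contains a null class.

\begin{lemma}
\label{lemma:persist}
For each class $z$, the set of $t$ such that $\cP_t$ contains a null class $n$ with $z \cdot n < 0$ is open in $[0,1]$.
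\end{lemma}

\begin{proof}
Given such $t$ and $n$, fix a small $s > 0$ with $(n + sz)^2 < 0$. By Proposition \ref{prop:positive}, the class $a = n + \delta[\omega_t]$ lies in $\cK_t$ for all $\delta > 0$. Choose $\delta$ so small that $(a + sz)^2 < 0$. Taming is an open condition, so $a \in \cK_{t'}$ for $t'$ near $t$. Now apply Lemma \ref{lemma:null} at $t'$.
\end{proof}

To produce integral classes, we need a null class that is irrational and spans an extremal ray. We obtain it from the intermediate value theorem.

\begin{proposition}
\label{prop:irrational}
For some $t$, the cone $\cP_t$ has an extremal ray spanned by a null class $n$ such that $F_1 \cdot n < 0$ and no nonzero multiple of $n$ is rational.
\end{proposition}

\begin{proof}
Let $\mathcal{O} \subset [0,1]$ be the open set of Lemma \ref{lemma:persist} for $z = F_1$. It contains $1$, by Lemma \ref{lemma:null}, since $([\omega_1] + sF_1)^2 = [\omega_1]^2 - 2s$. It does not contain $0$, since $F_1$ is represented by a form that is nonnegative on $J_0$-complex lines. Let $t_0 \notin \mathcal{O}$ be a point of its closure.

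Choose a rational class $b \in \cK_{t_0}$. It lies in the interior of the convex hull of finitely many taming classes. So there is an interval around $t_0$ in $[0,1]$ on which $\cK_t$ contains a fixed neighborhood of $b$. On that interval, the sets
\[\mathcal{N}_t = \{p \in \cP_t : p^2 = 0, \ b \cdot p = 1\}\]
are nonempty, compact and uniformly bounded. Define
\[m(t) = \min \{F_1 \cdot p : p \in \mathcal{N}_t\}.\]

We claim that $m$ is continuous. Suppose that $t_j \to t$ and that $p_j \in \mathcal{N}_{t_j}$ converge to $p$. Every class in $\cK_t$ lies in $\cK_{t_j}$ for large $j$, so it pairs nonnegatively with $p$. Thus $p \in \mathcal{N}_t$, which proves lower semicontinuity. Lemma \ref{lemma:persist} with $z = F_1 - cb$ shows that $\{m < c\}$ is open for every $c$, which proves upper semicontinuity.

Now $m(t_0) \geq 0$, while $m < 0$ at points arbitrarily close to $t_0$. Hence $m(t)$ is negative and irrational for some $t$. Write a minimizer as a convex combination, with positive coefficients, of extreme points $n_i$ of the base $\{p \in \cP_t : b \cdot p = 1\}$. The minimizer is null and all the products $n_i \cdot n_j$ are nonnegative, so each $n_i$ is null. Each $n_i$ is therefore a minimizer too. Take $n = n_1$. The ratio $(F_1 \cdot n)/(b \cdot n) = m(t)$ is irrational, so no nonzero multiple of $n$ is rational.
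\end{proof}

\subsection{Integral classes}

The {\it width} of a set $Q \subset H^2(X;\RR)$ in the direction of an integral class $z$ is $\sup_{c \in Q} z \cdot c - \inf_{c \in Q} z \cdot c$. We use Khinchine's flatness theorem \cite{KL}. It provides a constant $w_0$, depending only on $b_2(X)$, such that a bounded open convex set contains an integral class whenever its width exceeds $w_0$ in every nonzero integral direction. Note that this hypothesis is invariant under all translations.

\begin{proof}[Proof of Theorem \ref{thrm:forms}]
Take $t$ and $n$ from Proposition \ref{prop:irrational}. Set $\delta = \epsilon |F_1 \cdot n|/4$ and
\[Q = \{c \in \cK_t : n \cdot c < \delta\}.\]
This set is nonempty, open and convex.

We claim that $Q$ has infinite width in every nonzero integral direction $z$. Otherwise $|z \cdot c| \leq M$ on $Q$ for some $M > 0$. By scaling, $|z \cdot c| \leq (M/\delta)\, n \cdot c$ for all $c \in \cK_t$. Both classes $(M/\delta) n \pm z$ then lie in $\cP_t$. Since $n$ spans an extremal ray, $z$ is a multiple of $n$, contrary to Proposition \ref{prop:irrational}.

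A fixed ball in $Q$ has width greater than $w_0$ in all but finitely many integral directions. By the claim, it can be enlarged to a bounded open convex set $Q_0 \subset Q$ whose width exceeds $w_0$ in every nonzero integral direction. For each $s > 0$, the flatness theorem gives an integral class
\[a_s = s n + c_s, \qquad c_s \in Q_0.\]
By Proposition \ref{prop:positive}, $a_s$ contains a symplectic form taming $J_t$. Linear interpolation joins this form to $\omega_t$, so it is homotopic to $\omega_0$. As $s \to \infty$,
\[0 < a_s^2 \leq 2 s \delta + O(1), \qquad -\epsilon\, a_s \cdot F_1 = 4 s \delta + O(1).\]
Any sufficiently large $s$ proves the theorem.
\end{proof}

\section{Trisections of minimal genus}

Every trisection of $X$ satisfies $\chi(X) = 2 + g - k_1 - k_2 - k_3$. Each $\pi_1(Z_{\lambda})$ surjects onto $\pi_1(X)$, so $k_{\lambda} \geq b_1(X)$. Williams \cite{Williams} constructed a trisection with $k_{\lambda} = b_1(X)$ for all $\lambda$, of genus $(2g_1+1)(2g_2+1)+1$; see also \cite{Ogawa}. Consequently, for {\it every} trisection of minimal genus,
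\begin{equation}
\label{eq:efficient}
H^1(X;\RR) \longrightarrow H^1(Z_{\lambda};\RR) \text{ is an isomorphism for } \lambda = 1,2,3.
\end{equation}
Fix such a trisection $\cT$.

\subsection{Cocycles}

Orient $H_{\lambda}$ as part of $\del Z_{\lambda}$. A {\it cocycle} is a triple of closed 1-forms $\betat_{\lambda}$ on the $H_{\lambda}$ whose restrictions $\beta_{\lambda}$ to $\Sigma$ sum to zero. Its {\it class} $a \in H^2(X;\RR)$ is determined by
\begin{equation}
\label{eq:class}
a \cdot [\vartheta] = \sum_{\lambda} \int_{H_{\lambda}} \betat_{\lambda} \wedge \vartheta
\end{equation}
for closed 2-forms $\vartheta$. We use three facts from the description of $H^2(X)$ by trisections \cite{FKSZ,FM}, \cite[Section 1.1]{LC}.
\begin{enumerate}
\item[(H1)] Two cocycles have the same class exactly when their difference is cohomologous to $(\eta_{\lambda} - \eta_{\lambda+1})$, for closed 1-forms $\eta_{\lambda}$ on $Z_{\lambda}$.
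\item[(H2)] Every integral class is the class of a cocycle with integral periods.
\item[(H3)] $|a^2| = |\int_{\Sigma} \beta_1 \wedge \beta_2|$.
\end{enumerate}

We isolate the few properties of Lambert-Cole's construction that we need.

\begin{definition}
\label{def:carries}
The trisection $\cT$ {\it carries} a symplectic form $\omega$ if there is a cocycle of class $[\omega]$ such that
\begin{enumerate}
\item $\zeta = \beta_1 + i \beta_2$ is a holomorphic 1-form for some complex structure on $\Sigma$, with finite zero set $B$,
\item $\betat_{\lambda} \wedge \omega > 0$ on each $H_{\lambda}$, and
\item $\Sigma$ is Lagrangian outside a union of disjoint disks, one around each point of $B$.
\end{enumerate}
\end{definition}

Every form built from a symplectic 1-cocycle on $\cT$ is carried by $\cT$. Property (1) is explained in \cite[Section 1.7]{LC}. For (2), the form has a primitive $\alpha_{\lambda}$ that is a positive contact form on $H_{\lambda}$, while $\alpha_{\lambda} - 3\betat_{\lambda}$ is a negative contact form \cite[Section 4.3]{LC}; subtract the two inequalities. Property (3) is visible in the formula for $\omega$ near $\Sigma$ \cite[Section 4.2]{LC}. The class \eqref{eq:class} is a multiple of $[\omega]$, the multiple is positive by (2), and we rescale the cocycle to make it $1$.

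\begin{proposition}
\label{prop:inequality}
There is a universal constant $C_0$ with the following property. Let $\omega$ be a symplectic form on $X$ with canonical class $K$ and integral class $a$. If $\omega$ is carried by a trisection of minimal genus $g$, then
\[-(2g_1-2)\, a \cdot F_1 \leq 3a^2 + C_0\, g \sqrt{a^2}.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thrm:cone}]
Suppose that the class $a$ of Theorem \ref{thrm:forms} lies in the cone of $\cT$. Then $\cT$ carries some symplectic form in the class $a$. By Taubes's theorems, cohomologous symplectic forms on a closed 4-manifold have the same canonical class \cite{Taubes,Salamon}. So Proposition \ref{prop:inequality} applies. Since $a^2 \geq 1$, it gives $-a \cdot F_1 \leq (3 + C_0 g)a^2$. This is a contradiction once $\epsilon \leq (3 + C_0g)^{-1}$.
\end{proof}

It remains to prove the proposition. The cocycle need not have integral periods, so its leaves close up to a surface only in a large multiple $Na$, where Lemma \ref{lemma:kneser} would give an error of order $N^2$. We will join the leaves across $\Sigma$ with an error of order $N$.

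\subsection{The leaves}

By \eqref{eq:efficient}, the forms $\eta_{\lambda}$ in (H1) may be taken to be closed forms on $X$. We may also take them to vanish near $B$. Adding $\eta_{\lambda} - \eta_{\lambda+1}$ to $\betat_{\lambda}$, for small forms of this kind, preserves the conditions of Definition \ref{def:carries}. By (H1) and (H2), we can therefore assume that the cocycle has rational periods.

Let $N$ be a common multiple of their denominators. We will let $N \to \infty$, and $O(1)$ denotes a quantity bounded independently of $N$. Choose $u_{\lambda}: H_{\lambda} \to \RR/\ZZ$ with $du_{\lambda} = N \betat_{\lambda}$. For $t_{\lambda} \notin u_{\lambda}(B)$, the level set
\[L_{\lambda} = u_{\lambda}^{-1}(t_{\lambda})\]
is a properly embedded symplectic surface in $H_{\lambda}$. Let $\gamma$ be the immersed multicurve $\del L_1 \cup \del L_2 \cup \del L_3$ in $\Sigma \setminus B$.

On $\Sigma \setminus \gamma$, lift each $u_{\lambda} - t_{\lambda}$ to a function with values in $(0,1)$. The sum of the three lifts is locally constant and jumps by one across $\gamma$. So $\gamma = \del W$ for an integral 2-chain $W$ on $\Sigma$ whose multiplicities are at most $2$ in absolute value.

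For {\it any} 2-chain $W'$ in $\Sigma$ with boundary $\gamma$, the cycle $L_1 + L_2 + L_3 - W'$ represents $Na$. Indeed, $\Sigma$ is nullhomologous, so every class in $H^2(X;\RR)$ contains a form $\vartheta$ that vanishes near $\Sigma$. For such a form, $\int_{L_{\lambda}} \vartheta = N\int_{H_{\lambda}} \betat_{\lambda} \wedge \vartheta$, and we can apply \eqref{eq:class}.

\begin{lemma}
\label{lemma:euler}
We have $-\sum_{\lambda} \chi(L_{\lambda}) = N K \cdot a + O(1)$.
\end{lemma}

\begin{proof}
Let $\Lambda = \det_{\CC} TX$, so that $c_1(\Lambda) = -K$. Over the Lagrangian part of $\Sigma$, oriented frames of $T\Sigma$ trivialize $\Lambda$. Up to homotopy, this trivialization does not depend on the compatible almost complex structure. By Definition \ref{def:carries}(3), it extends to a trivialization $\tau$ over $\Sigma \setminus B$, uniquely up to homotopy.

Along $H_{\lambda}$, choose a compatible almost complex structure that preserves the symplectic plane field $\ker \betat_{\lambda}$. Any vector field $w$ on $H_{\lambda}$ with $\betat_{\lambda}(w) > 0$ gives an isomorphism $v \mapsto v \wedge w$ from $\ker \betat_{\lambda}$ to $\Lambda$. The set of such $w$ is convex. Over $\Sigma \setminus B$ we may take $w$ tangent to $\Sigma$, and then $\tau$ corresponds, up to homotopy, to a vector field directing $\ker \beta_{\lambda}$. That field is tangent to $\del L_{\lambda}$. So the Chern number of $\Lambda$ on $L_{\lambda}$, relative to $\tau$, is $\chi(L_{\lambda})$.

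The relative Chern number on $W$ is the sum of the indices of $\tau$ at the points of $B$, weighted by the multiplicities of $W$. This is $O(1)$.
\end{proof}

\begin{lemma}
\label{lemma:disks}
Each $L_{\lambda}$ has at most $Na^2$ disk components and no sphere components.
\end{lemma}

\begin{proof}
Spheres are excluded because $L_{\lambda}$ is symplectic and $\pi_2(X) = 0$. The form $\beta_{\lambda} \wedge \beta_{\lambda+1} = \beta_1 \wedge \beta_2$ is nowhere zero on $\Sigma \setminus B$. So the periods of $\beta_{\lambda+1}$ on the components of $\del L_{\lambda}$ are nonzero and have the same sign. By (H3), their absolute values sum to $Na^2$.

A component that bounds a disk is nullhomologous in $X$, so closed 1-forms on $X$ have period zero on it. By (H1), (H2) and \eqref{eq:efficient}, the period of $\beta_{\lambda+1}$ on it is an integer. Each disk therefore contributes at least $1$ to the sum.
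\end{proof}

Together, the two lemmas give
\begin{equation}
\label{eq:leaves}
\sum_{\lambda} \chi_-(L_{\lambda}) \leq N K \cdot a + 3Na^2 + O(1).
\end{equation}

\subsection{Joining the leaves across $\Sigma$}

\begin{lemma}
\label{lemma:graph}
There is a finite graph $\Gamma \subset \Sigma \setminus B$ such that
\begin{enumerate}
\item each component of $\Sigma \setminus \Gamma$ lies in an embedded disk or annulus, and
\item $\int_{\Gamma} |\zeta| \leq C g \sqrt{a^2}$ for a universal constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the Riemann surface $\Sigma$ its hyperbolic metric. There is a universal $r_0 > 0$ such that the points of injectivity radius less than $r_0$ form a disjoint union of annuli. Choose a maximal $(r_0/2)$-separated set in the complement of these annuli. Comparing areas shows that it has at most $Cg$ points. The open disks of radius $r_0/2$ about these points cover the complement of the annuli. Let $\Gamma$ be the union of their boundary circles, after enlarging the disks slightly so that the circles miss $B$. Place vertices at the intersections, and at least one on each circle. Then (1) holds, and $\Gamma$ has length at most $Cg$.

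The injectivity radius along $\Gamma$ is at least $r_0/4$. By (H3), the $L^2$-norm of $\zeta$ is a universal multiple of $\sqrt{a^2}$. The mean value inequality for holomorphic forms therefore bounds $|\zeta|$ by $C\sqrt{a^2}$ at each point of $\Gamma$. This proves (2).
\end{proof}

Averaged over $t_{\lambda}$, the number of points in $\del L_{\lambda} \cap \Gamma$ is $N \int_{\Gamma} |\beta_{\lambda}|$. Also $|\beta_1| + |\beta_2| + |\beta_3| \leq 4|\zeta|$. We can thus choose the $t_{\lambda}$ so that $\gamma$ meets $\Gamma$ transversely, away from the vertices of $\Gamma$ and the multiple points of $\gamma$, in
\begin{equation}
\label{eq:crossings}
M \leq 4CNg\sqrt{a^2}
\end{equation}
points.

\begin{lemma}
\label{lemma:filling}
The multicurve $\gamma$ bounds a compact, oriented surface $R$, mapped into $\Sigma$, with $|e(R)| \leq M/2 + O(1)$.
\end{lemma}

\begin{proof}
Near each vertex of $\Gamma$, add or subtract at most two small disks from $W$ to make its multiplicity zero at the vertex. This adds some circles to $\gamma$ and creates $O(1)$ new crossings with $\Gamma$. The signs of the crossings along each edge now sum to zero.

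While any crossings remain, some edge has two adjacent crossings of opposite sign. An oriented band move along the segment between them removes both. It changes $W$ only by a thin rectangle around that segment. After $M/2 + O(1)$ moves we reach a multicurve $\gamma'$ that is disjoint from $\Gamma$ and bounds a chain of multiplicity zero along $\Gamma$.

The trace of this process is a cobordism $R_1$ from $\gamma$ to $\gamma'$. It is obtained from annuli and disks by attaching $M/2 + O(1)$ bands, so $\chi_-(R_1) \leq M/2 + O(1)$. In each component of $\Sigma \setminus \Gamma$, the part of $\gamma'$ that lies there is nullhomologous, so it bounds a surface mapped into that component. Let $R_2$ be the union of these surfaces. By Lemma \ref{lemma:graph}(1) and (E2), we have $e(R_2) = 0$. Now take $R = R_1 \cup R_2$ and apply (E1) and (E3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inequality}]
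The closed surface $L_1 \cup L_2 \cup L_3 \cup (-R)$ represents $Na$. Combining (E1) and (E3) with \eqref{eq:leaves}, \eqref{eq:crossings} and Lemma \ref{lemma:filling} gives
\begin{align*}
(2g_2-2)\, N a \cdot F_2 &\leq \sum_{\lambda} \chi_-(L_{\lambda}) + |e(R)| \\
&\leq N K \cdot a + 3Na^2 + 2CNg\sqrt{a^2} + O(1).
\end{align*}
Substitute the formula for $K$, divide by $N$, and let $N \to \infty$.
\end{proof}

\end{document}
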